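\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cal}{\mathcal}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quantifiers and scalar multiplication]{How many quantifiers make scalar multiplication undecidable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the ordered $\Q(a)$-vector space $\R$ with a predicate for $\Z$. Its $\exists\forall\exists$-theory is decidable if and only if $a$ is quadratic. For every other real $a$ and every $n\geq1$, formulas with $n+2$ quantifier blocks define exactly the $\Sigma^1_n(a)$ sets. The $\exists\forall$-theory is always computably enumerable in $a$. It is complete for this class when $a=e$, and for all $a$ outside a set of Hausdorff dimension at most $1/2$.
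\end{abstract}
\maketitle

\section{Introduction}

For $a\in\R$, let $\Cal S_a$ be the expansion of $(\R,<,+,\Z)$ by the map $\lambda_a:x\mapsto ax$. Call $a$ quadratic if $[\Q(a):\Q]\leq 2$. Hieronymi and Tychonievich \cite{HT} showed that $\Cal S_a$ defines multiplication on $\R$ when $a$ is not quadratic. Hieronymi \cite[Theorem A]{H} completed the picture by proving that the theory of $\Cal S_a$ is decidable exactly when $a$ is quadratic. Later, Hieronymi, Nguyen and Pak \cite{HNP} found that in the non-quadratic case four alternating blocks of integer quantifiers suffice for undecidability. At the other end, one block is decidable for algebraic $a$ by Khachiyan and Porkolab \cite{KP}. This leaves the following question:

\begin{center}\emph{At which number of quantifier blocks does the dichotomy appear,\\ and how hard is each level?}
\end{center}

\noindent We determine every level from the third on, for every real $a$. A $\Sigma_n$-formula is a prenex formula with $n$ alternating, possibly empty, blocks of quantifiers, the first of which is existential. The $\Sigma_n$-theory is the set of true $\Sigma_n$-sentences.

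\begin{thmA} The $\Sigma_3$-theory of $\Cal S_a$ is decidable if and only if $a$ is quadratic. If $a$ is not quadratic, then the $\Sigma_{n+2}$-theory of $\Cal S_a$ is $\Sigma^1_n(a)$-complete for every $n\geq 1$.
\end{thmA}

\noindent In particular, if $K$ is a subfield of $\R$ with $[K:\Q]>2$, then the $\Sigma_3$-theory of the ordered $K$-vector space $\R$ with a predicate for $\Z$ is not even hyperarithmetical. We also lower the four blocks of \cite{HNP} to three in their setting of integer variables (Corollary \ref{cor:int}). Behind Theorem A is an exact description of the definable sets.

\begin{thmB} Let $a$ be non-quadratic and $n\geq 1$. A subset of $\R^m$ is $\Sigma_{n+2}$-definable in $\Cal S_a$ if and only if it is $\Sigma^1_n(a)$.
\end{thmB}

\noindent So with parameters, the $\exists\forall\exists$-definable sets are precisely the analytic sets. Two blocks are always much weaker.

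\begin{thmC} Let $a\in\R$. The $\Sigma_1$-theory of $\Cal S_a$ is computable in $a$, and its $\Sigma_2$-theory is computably enumerable in $a$. The $\Sigma_2$-definable sets are arithmetical in $a$, uniformly in the formula. The graph of multiplication on $\R$ is not $\Sigma_2$-definable.
\end{thmC}

\noindent Thus for each non-quadratic $a$, three is the least number of blocks at which the theory ceases to be arithmetical in $a$. It remains to ask whether the bound on the $\Sigma_2$-theory is attained. The \textbf{orbit} of an irrational number $b=[b_0;b_1,b_2,\dots]$ is the set of all $[0;b_{k+1},b_{k+2},\dots]$ with $k\in\N$. We call $X\subseteq\R$ \textbf{thick} if for some $C$ it has arbitrarily large finite subsets $A$ in which the largest distance is at most $|A|^C$ times the smallest. This is another way of saying that $X$ has positive Assouad dimension.

\begin{thmD} Let $a$ be transcendental, and suppose that some irrational element of $\Q(a)$ has a thick orbit. Then the $\Sigma_2$-theory of $\Cal S_a$ is $\Sigma^0_1(a)$-complete, and so undecidable. The hypothesis holds for $a=e$, for all $a$ outside a set of Hausdorff dimension at most $1/2$, and for all badly approximable $a$ outside a set of Hausdorff dimension $0$.
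\end{thmD}

\noindent Since $e$ is computable, $\Cal S_e$ becomes undecidable at exactly two blocks. We have not been able to remove the thickness hypothesis; see Section 6. Theorem A is deduced as follows.

\begin{proof}[Proof of Theorem A from Theorems B and C]
For quadratic $a$ the whole theory is decidable by \cite{H}. Let $a$ be non-quadratic. By Theorem B, some $\Sigma_{n+2}$-formula defines a $\Sigma^1_n(a)$-complete subset of $\N$. Substituting numerals reduces this set to the $\Sigma_{n+2}$-theory, which is therefore undecidable. By Theorem C, the two innermost blocks of a $\Sigma_{n+2}$-sentence express a condition that is uniformly arithmetical in $a$. The other $n$ blocks range over tuples of reals, so the $\Sigma_{n+2}$-theory is $\Sigma^1_n(a)$.
\end{proof}

Section 2 collects classical facts. In Section 3 we prove Theorem C by showing that an existential formula is locally semilinear on the generic points of each affine subspace. Section 4 proves Theorem B. The coding of sequences by best approximations used there is due to \cite{HT}; we arrange it so that decoding costs one universal block. Section 5 proves Theorem D. There we cut out long arithmetic progressions by quantifier-free formulas and combine them by tensor products. Continued fractions were used to produce progressions by Nguyen and Pak \cite{NP}, and our Lemma \ref{lem:dense} adapts an argument of Fornasiero, Hieronymi and Miller \cite{FHM}. A two-block undecidability theorem for a different structure, Presburger arithmetic with two sets of powers, is due to Reid \cite{Reid}. Like ours, it checks a chain by descent.

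\subsection*{Notation} We let $0\in\N$ and write $K$ for $\Q(a)$. Replacing $a$ by $-a$, we assume $a\geq0$. The language $\Cal L$ consists of $<,+,-,0,1,\Z,\lambda_a$. After clearing denominators, a linear inequality over $K$ is a quantifier-free $\Cal L$-formula. Definitions use no parameters. As an oracle, $a$ stands for its Dedekind cut, and completeness refers to many-one reductions. For the classes $\Sigma^0_n(a)$ and $\Sigma^1_n(a)$, see \cite[Chapter 3]{Mos}.

\section{Lattices, continued fractions and Diophantine sets}

\begin{fact}[Kronecker, see {\cite[Chapter III]{Cas}}]\label{fact:kron} A subgroup of a finite-dimensional real vector space is dense if no nonzero linear form maps it into $\Z$. If $1,\theta_1,\dots,\theta_k$ are linearly independent over $\Q$ and $N\in\N$, then the points $(m\theta_1,\dots,m\theta_k)$ with $m\in\N_{\geq N}$ are dense in $\R^k/\Z^k$.
\end{fact}

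\begin{fact}[Stiemke, see {\cite[Section 7.8]{Sch}}]\label{fact:stiemke} Let $A\in K^{r\times n}$. Either there is $v\in K^n$ with $Av\leq0$ and $Av\neq0$, or there is a row vector $c\in K_{>0}^r$ with $cA=0$.
\end{fact}

\begin{fact}\label{fact:basis} For each $d$ there is $C_d\geq1$ such that for every norm on $\R^d$, some basis $\be_1,\dots,\be_d$ of $\Z^d$ satisfies
$|c_i|\,\|\be_i\|\leq C_d\|\sum_j c_j\be_j\|$ for all $c\in\R^d$ and all $i$.
\end{fact}
\begin{proof} By John's theorem we may assume that the norm is Euclidean. By \cite[Proposition 1.6]{LLL}, there is a basis for which $\prod_j\|\be_j\|$ is at most $C_d$ times the covolume. Replace $\be_i$ by $\sum_jc_j\be_j$ and apply Hadamard's inequality.
\end{proof}

\begin{fact}\label{fact:mrdp} Let $a$ be irrational and let $R\subseteq\N^k$ be computably enumerable in $a$. There is an integer polynomial $P$ such that for $z\in\N^k$,
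\[
z\in R\iff \exists p,p',q,w_1,\dots,w_l\in\N\ \big(p<qa<p'\wedge P(z,p,p',q,w)=0\big).
\]
\end{fact}
\begin{proof} A halting computation compares $a$ with finitely many rationals, and a small enough interval $(p/q,p'/q)$ around $a$ answers all these queries. The set of $(z,p,p',q)$ such that $z$ is enumerated using only answers supplied by that interval is computably enumerable. It is Diophantine by the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}.
\end{proof}

\noindent The remaining two facts can be found in \cite{RS}. Let $b=[b_0;b_1,\dots]$ be irrational, with convergents $p_k/q_k$ and $(q_{-1},p_{-1})=(0,1)$. Set
\[
v_k:=(q_k,p_k),\quad \beta_k:=q_kb-p_k,\quad \xi_k:=[0;b_{k+1},b_{k+2},\dots],\quad \eta_k:=q_{k-1}/q_k.
\]

\begin{fact}\label{fact:cf} For $k\in\N$, the vectors $v_{k-1},v_k$ form a basis of $\Z^2$, we have $0\leq\eta_k\leq1$, and
\[
\beta_k=-\xi_k\beta_{k-1},\qquad \frac1{q_k|\beta_k|}=\frac1{\xi_k}+\eta_k.
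\]
\end{fact}

\noindent For a finite word $u$ of positive integers, let $q(u)$ be the denominator of $[0;u]$. Let $I(u)$ be the open interval whose irrational points are those with an expansion starting $[0;u,\dots]$.

\begin{fact}\label{fact:cyl} The length of $I(u)$ lies between $1/(2q(u)^2)$ and $1/q(u)^2$. Distinct words of the same length give disjoint intervals. Moreover $q(uu')\geq q(u)q(u')$, and $q(u)\geq 2^{(l-1)/2}$ if $u$ has length $l$.
\end{fact}

\section{Bounding two blocks}

In this section $a$ is arbitrary, and all computations have $a$ as an oracle. Elements of $K$ are given as rational functions of $a$. We can compute the field operations and the order of $K$, using the minimal polynomial of $a$ if there is one. By comparing coefficients of powers of $a$, we can turn a system of linear equations over $K$ into a system over $\Q$ with the same rational solutions.

A set is \textbf{semilinear} if it is defined by a Boolean combination of linear inequalities over $K$. By Fourier--Motzkin elimination, semilinear sets are effectively closed under real quantifiers.

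\subsection*{Existential formulas} Inequalities between vectors are read coordinatewise.

\begin{lem}\label{lem:strict} Given $A\in K^{r\times n}$ and $N\in\N$, the set
$\{t\in[-N,N]^r:\exists x\in\Z^n\ Ax<t\}$
is semilinear, and we can compute a description of it.
\end{lem}
\begin{proof} We use induction on $r$, the case $r=0$ being trivial. Search for $v$ or $c$ as in Fact \ref{fact:stiemke}.

Suppose we find $v$, and let $I$ be the set of $i$ with $(Av)_i<0$. By Dirichlet's theorem, there are arbitrarily large $\tau$ with $\tau v$ arbitrarily close to some $z\in\Z^n$. If $x$ satisfies the inequalities with index outside $I$, then $x+z$ satisfies all of them for a suitable such $z$. So the rows in $I$ can be deleted, and induction applies.

Suppose we find $c$. Then $Ax<t$ with $t\in[-N,N]^r$ implies that all coordinates of $Ax$ are at most $N\sum_jc_j/\min_jc_j$ in absolute value. Let $V$ be the space of rational vectors in the real row space of $A$. These are the rational vectors orthogonal to $\ker A$, so we can compute $V$. After a unimodular change of variables, $V$ is spanned by the first $s$ unit vectors. Accordingly write $x=(x',x'')$ and $Ax=A'x'+A''x''$. Each coordinate of $x'$ is a $K$-linear function of $Ax$. Hence $x'$ is confined to a finite set that we can compute.

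We claim that $A''\Z^{n-s}$ is dense in $A''\R^{n-s}$. Let $y$ be a real row vector with $yA''\in\Z^{n-s}$. The row space of $A$ contains $(yA',yA'')$ and $(yA',0)$, so $(0,yA'')\in V$. Thus $yA''=0$, and the claim follows from Fact \ref{fact:kron}. As the inequalities are strict, we may let $x''$ range over $\R^{n-s}$, and then eliminate it.
\end{proof}

\begin{defn} A \textbf{flat} is a nonempty affine subspace of $\R^m$ defined over $K$. For a flat $W$, let $W^\circ$ be the set of points of $W$ that lie in no smaller flat. A \textbf{patch} is a set $W^\circ\cap U$ with $U$ semilinear.
\end{defn}

\noindent Every point lies in $W^\circ$ for exactly one flat $W$. Since $K$ is countable, $W^\circ$ is dense in $W$. An affine function over $K$ that vanishes at a point of $W^\circ$ vanishes on $W$. Hence $W^\circ\cap U=W^\circ\cap U'$, where $U'$ is the interior of $U\cap W$ in $W$. In particular, we can decide whether a patch is empty.

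\begin{lem}\label{lem:generic} Given a $\Sigma_1$-definition of $X\subseteq\R^m$, a flat $W$ and $N\in\N$, we can compute a semilinear set $U$ with $X\cap W^\circ\cap[-N,N]^m=W^\circ\cap U$.
\end{lem}
\begin{proof} Push negations inward. Replace $t\in\Z$ by $\exists k\in\Z\ (t=k)$, and $t\notin\Z$ by $\exists k\in\Z\ (k<t<k+1)$. After eliminating the real quantifiers, we obtain a finite disjunction of formulas
\[
\exists x\in\Z^n\ \big(Ax<t(y)\wedge A_0x=t_0(y)\big),
\]
with matrices $A,A_0$ and affine maps $t,t_0$ over $K$. If $t_0$ is not constant on $W$, then no $y\in W^\circ$ satisfies this formula, because $A_0x$ has coordinates in $K$. If $t_0$ is constant on $W$, its value has coordinates in $K$. We then compute the integer solutions of $A_0x=t_0(y)$. They form the empty set or a coset of a subgroup of $\Z^n$. In the second case, parametrize the coset and apply Lemma \ref{lem:strict}, noting that $t$ is bounded on $[-N,N]^m$.
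\end{proof}

\subsection*{Proof of Theorem C} We need one more property of patches.

\begin{lem}\label{lem:proj} Let $\pi$ be a coordinate projection, $W$ a flat, and $U$ a relatively open semilinear subset of $W$. Then $\pi(W^\circ\cap U)=(\pi W)^\circ\cap\pi U$.
\end{lem}
\begin{proof} The preimage in $W$ of a proper subflat of $\pi W$ is a proper subflat of $W$. This gives one inclusion. Conversely, let $z\in(\pi W)^\circ\cap\pi U$ and $F:=W\cap\pi^{-1}(z)$. If a flat $W'\subseteq W$ contains $F$, then $z\in\pi W'$, so $\pi W'=\pi W$. Counting dimensions gives $W'=W$. Hence each proper subflat of $W$ misses $F$ or meets it in a proper affine subspace. Countably many of these cannot cover the nonempty relatively open subset $F\cap U$ of $F$.
\end{proof}

\begin{proof}[Proof of Theorem C] Lemma \ref{lem:generic} with $m=0$ decides the $\Sigma_1$-theory. Letting $W$ and $N$ vary, it also writes the complement of a $\Sigma_1$-definable set as the union of a computable sequence of patches. By Lemma \ref{lem:proj}, every $\Sigma_2$-definable set is such a union too, uniformly in the formula. Membership in a patch is uniformly arithmetical in $a$, so the same holds for $\Sigma_2$-definable sets. A $\Sigma_2$-sentence is true exactly when one of its patches is nonempty, so the $\Sigma_2$-theory is computably enumerable in $a$.

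Finally, a nonempty patch is dense in an open subset of its flat. So a patch contained in the parabola $y=x^2$ has at most one point. The parabola is uncountable, hence not $\Sigma_2$-definable, and neither is multiplication.
\end{proof}

\section{Coding with three blocks}

Throughout this section $a$ is non-quadratic. Let $f(x)$ and $g(x)$ be the fractional parts of $ax$ and $a^2x$. Then $f$ is injective on $\N$, and by Fact \ref{fact:kron} the points $(f(x),g(x))$ with $x\in\N$ are dense in $[0,1]^2$.

\subsection*{Records and labels} We use two auxiliary functions.

\begin{defn} For $c\in(0,1)$ and $n\in\N$, let $h(c,n)$ be the $x\in\{0,\dots,n\}$ that maximizes $f(x)$ subject to $f(x)<c$. For $0\leq s<t<1$, let $\mu(s,t)$ be the least $k\in\N$ with $s<f(k+1)<t$. At all other arguments, both functions take the value $0$. Let $\Cal L^*$ be $\Cal L$ together with symbols for $h$, $\mu$ and the floor function.
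\end{defn}

\begin{lem}\label{lem:unnest} Every universal $\Cal L^*$-formula is equivalent to a $\forall\exists$-formula of $\Cal L$.
\end{lem}
\begin{proof} If $F$ is a total function, then $\psi(F(t))$ is equivalent to $\forall z\,(F(t)=z\to\psi(z))$. Doing this for all subterms, we can eliminate function symbols from a universal formula, at the price of putting their graphs in the antecedent. The graph of the floor function is quantifier-free in $\Cal L$. The graphs of $h$ and $\mu$ are universal in $\Cal L$ with the floor function, and hence universal in $\Cal L$. Universal formulas in the antecedent contribute one existential block.
\end{proof}

\noindent Call a positive integer $n$ a \textbf{record} of $c\in(0,1)$ if $h(c,n)=n$. Since $f(\N)$ is dense in $(0,1)$, every $c$ has infinitely many records. If $n$ is a record, then $n^-:=h(c,n-1)$ is the preceding record, or $0$ if there is none.

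\begin{lem}\label{lem:code} Let $J_{i,j}$, for $i\in\N$ and $1\leq j\leq r$, be nonempty open subintervals of $(0,1)$. There are $c,d_1,\dots,d_r\in(0,1)$ such that the records $n_0<n_1<\cdots$ of $c$ satisfy
\[
g(h(d_j,n_i))\in J_{i,j}\quad\text{for all }i,j.
\]
For each $N$, the records $n_0,\dots,n_N$ and the values $h(d_j,n_i)$ with $i\leq N$ are unchanged by small perturbations of $c,d_1,\dots,d_r$.
\end{lem}
\begin{proof} We construct $n_i$ and open intervals $C_i$ and $D_{i,j}$, where $C_i$ has left endpoint $f(n_i)$. Start with $n_{-1}:=0$ and $C_{-1}=D_{-1,j}:=(0,1)$.

At stage $i$, choose $x_j\in\N$ with $f(x_j)\in D_{i-1,j}$ and $g(x_j)\in J_{i,j}$. Choose $t\in C_{i-1}$ such that $(f(n_{i-1}),t)$ contains no $f(x)$ with $x\in\N$ and $x\leq\max\{n_{i-1},x_1,\dots,x_r\}$. Let $n_i\in\N$ be least with $f(n_i)\in(f(n_{i-1}),t)$, and set $C_i:=(f(n_i),t)$. Then $n_i$ exceeds $n_{i-1}$ and every $x_j$. For $c\in C_i$ we have $h(c,n)=n_{i-1}$ whenever $n_{i-1}\leq n<n_i$, and $h(c,n_i)=n_i$.

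Let $D_{i,j}$ be an open interval with left endpoint $f(x_j)$, whose closure lies in $D_{i-1,j}$, and which contains none of $f(0),\dots,f(n_i)$. Then $h(d,n_i)=x_j$ for all $d\in D_{i,j}$.

The closure of each interval lies in its predecessor. So we can take $c\in\bigcap_iC_i$ and $d_j\in\bigcap_iD_{i,j}$. The last assertion holds because $C_N$ and $D_{N,j}$ are open.
\end{proof}

\begin{defn} Given $p=(c,d_0,d_0',\dots,d_k,d_k')\in(0,1)^{2k+3}$, define the \textbf{labels}
\[
\ell_j(n):=\mu\big(g(h(d_j,n)),\,g(h(d_j',n))\big).
\]
We call $p$ a \textbf{code} if every record $n$ of $c$ satisfies $\ell_0(n)=0$ when $n^-=0$, and $\ell_0(n)=\ell_0(n^-)+1$ otherwise.
\end{defn}

\noindent Being a code is a universal $\Cal L^*$-condition. It says that $\ell_0(n_i)=i$ for all $i$, where $n_0<n_1<\cdots$ are the records of $c$. A code \textbf{represents} the functions $F_1,\dots,F_k:\N\to\N$ given by $F_j(i)=\ell_j(n_i)$.

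\begin{lem}\label{lem:all} Every tuple of functions $F_1,\dots,F_k:\N\to\N$ is represented by a code.
\end{lem}
\begin{proof} For $v\in\N$, take short open intervals $J_v$ and $J_v'$ immediately to the left and to the right of $f(v+1)$. Since $f(v+1)$ differs from $f(1),\dots,f(v)$, we can arrange that $\mu=v$ on $J_v\times J_v'$. Put $F_0(i):=i$. Apply Lemma \ref{lem:code}, prescribing at stage $i$ the interval $J_{F_j(i)}$ for $d_j$ and the interval $J'_{F_j(i)}$ for $d_j'$.
\end{proof}

\subsection*{Proof of Theorem B} We regard functions $\N\to\N$ as functions on $\R$ that vanish outside $\N$.

\begin{prop}\label{prop:fun} Let $\psi(y)$ be a universal formula in $\Cal L$ with additional unary function symbols $F_1,\dots,F_k$. The set of $y$ such that $\psi(y)$ holds for some $F_1,\dots,F_k:\N\to\N$ is $\Sigma_3$-definable.
\end{prop}
\begin{proof} If the code $p$ represents $F_1,\dots,F_k$, then $F_j(i)=v$ is expressed for $i\in\N$ by the existential $\Cal L^*$-formula
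\[
\exists n\ \big(n\text{ is a record of }c\ \wedge\ \ell_0(n)=i\ \wedge\ \ell_j(n)=v\big).
\]
Eliminate the symbols $F_j$ as in Lemma \ref{lem:unnest}. Their graphs are existential and occur in the antecedent, so we get a universal $\Cal L^*$-formula $\psi^*(p,y)$. By Lemma \ref{lem:all}, our set is defined by $\exists p\,(p\text{ is a code}\wedge\psi^*(p,y))$. Now apply Lemma \ref{lem:unnest}.
\end{proof}

\begin{proof}[Proof of Theorem B] By Theorem C, every $\Sigma_{n+2}$-definable set is $\Sigma^1_n(a)$. For the converse it suffices to treat $n=1$, since both hierarchies continue by taking complements and then projections along $\R$.

Let $X\subseteq\R^m$ be $\Sigma^1_1(a)$. Then there is a family $\Cal F$ of pairs $(B,u)$, computably enumerable in $a$, where $B$ is an open box and $u$ a finite sequence, such that
\[
y\in X\iff\exists G\in\N^\N\ \forall(B,u)\in\Cal F\ \neg\big(y\in B\wedge u\text{ is an initial segment of }G\big).
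\]
As $\Z+a\Z$ is dense, we may use boxes with endpoints in $\Z+a\Z$. Index these as $B_z$ with $z\in\N^{8m}$, writing each endpoint in the form $(z_1-z_2)+(z_3-z_4)a$. Then $y\in B_z$ is a quantifier-free condition on $y$ and $z$.

Identify finite sequences with natural numbers in a computable way. Let $R$ be the set of $(i,u,u',z)$ such that $u$ does not have length $i$, or $u'$ does not extend $u$ by one term, or $(B_z,u)\in\Cal F$. It is computably enumerable in $a$. Every $y$ lies in some $B_z$, so $y\in X$ if and only if some $H:\N\to\N$ satisfies
\begin{equation}\label{eq:normal}
\forall i\in\N\ \forall z\in\N^{8m}\ \big(y\in B_z\to(i,H(i),H(i+1),z)\notin R\big).
\end{equation}
Introduce a second function $Q$, subject to the universal conditions $Q(0)=0$ and $Q(i+1)=Q(i)+2i+1$ for $i\in\N$. These force $Q(i)=i^2$. For $x,x'\in\N$, the product $xx'$ is then the unique $t$ with $2t=Q(x+x')-Q(x)-Q(x')$. By Fact \ref{fact:mrdp}, the set $R$ is existentially definable from $Q$. So \eqref{eq:normal} is universal in $H$ and $Q$, and Proposition \ref{prop:fun} applies.
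\end{proof}

\noindent Following \cite{HNP}, an \textbf{$a$-Presburger formula} is built from linear inequalities over $\Z[a]$, with all variables ranging over $\Z$.

\begin{cor}\label{cor:int} Multiplication on $\N$ is defined by an $\exists\forall\exists$ $a$-Presburger formula. Hence the truth of $\exists\forall\exists$ $a$-Presburger sentences is undecidable.
\end{cor}
\begin{proof} It suffices to define $y=x^2$ on $\N$. We assert that there are a tuple $p=(c,d_0,d_0',d_1,d_1')$ with coordinates in $f(\N_{>0})$ and a record $N$ of $c$ such that $\ell_0(N)=x$, $\ell_1(N)=y$, and for every record $n\leq N$,
\[
(\ell_0(n),\ell_1(n))=\begin{cases}(0,0)&\text{if }n^-=0,\\ \big(\ell_0(n^-)+1,\ \ell_1(n^-)+2\ell_0(n^-)+1\big)&\text{otherwise.}\end{cases}
\]
This implies $y=x^2$. Conversely, Lemma \ref{lem:all} gives a code for the squaring function. By the last assertion of Lemma \ref{lem:code}, we can move its coordinates into $f(\N_{>0})$ without changing the first $x+1$ records or their labels. The functions $h$, $\mu$ and floor take integer values, so the translation in Lemma \ref{lem:unnest} introduces only integer variables. Undecidability follows from \cite{Mat}.
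\end{proof}

\section{Multiplying with two blocks}

From now on $a$ is transcendental. With only two blocks, a universal statement can no longer refer to the preceding record. We use arithmetic progressions instead, in which the predecessor is given by a term.

\subsection*{Steps} A \textbf{frame} is a tuple $L=(L_1,\dots,L_r)$ of linear forms on some $\R^d$, with coefficients in $K$ and with no common zero other than $0$. Weights $w\in\R_{>0}^r$ give a norm $\|x\|_w:=\max_j|L_j(x)|/w_j$.

\begin{defn} Let $n\geq1$. A real number $s\neq0$ is an \textbf{$n$-step} of $L$ if there are $v\in\Z^d$ and weights $w$ such that $L_1(v)=s$, $\|v\|_w\leq1$, and every $x\in\Z^d$ with $\|x\|_w\leq n$ lies in $\Z v$.
\end{defn}

\noindent By decreasing $w_1$ to $|s|$, we can and do assume that $\|v\|_w=1$. If $s$ is an $n$-step, so is $-s$.

\begin{prop}\label{prop:mult} Suppose there is a frame $L$ such that for all positive integers $m,n$, some $n$-steps $s,s'$ of $L$ satisfy $|s'/s-m|<1/n$. Then the $\Sigma_2$-theory of $\Cal S_a$ is $\Sigma^0_1(a)$-hard.
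\end{prop}
\begin{proof} By Fact \ref{fact:mrdp}, it is enough to express by a $\Sigma_2$-sentence, effectively, that a finite system has a solution $z_1,\dots,z_k\in\N$. The system consists of $z_1=1$ and conditions of the forms
\[
z_i+z_j=z_l,\qquad z_i<az_j,\qquad z_i>az_j,\qquad z_iz_j=z_l.
\]
For a set $T$ of integer vectors, an integer vector $v$ and a linear form $M$, let $\mathrm{Pr}(T,v,M)$ say that $M(v)>0$, that $M\geq0$ on $T$, and that $x-v\in T$ for every nonzero $x\in T$. This implies $T\subseteq\N v$, since otherwise repeated subtraction of $v$ would make $M$ negative on $T$.

Given weights $w,w'$ and reals $B,\delta$, put
\[
T:=\{x\in\Z^d:\|x\|_w\leq1,\ L_1(x)\geq0\},
\]
and define $T'$ likewise from $w'$. Let $\hat T$ be the set of all $(x',x_1,\dots,x_k,y_1,\dots,y_k)$ in $T'\times T^{2k}$ such that for $j=1,\dots,k$,
\[
L_1(x_j)\leq B\quad\text{and}\quad|a^jL_1(x'-x_j)-L_1(y_j)|\leq\delta.
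\]
These sets are quantifier-free definable from $w,w',B,\delta$. Our sentence says that there are $w,w',B,\delta$ and $\hat v=(v',v_1,\dots,v_k,u_1,\dots,u_k)\in\hat T$ such that:
\begin{itemize}
\item[(i)] $\mathrm{Pr}(T,v_1,L_1)$ and $\mathrm{Pr}(\hat T,\hat v,M)$ hold, where $M$ is $L_1$ applied to the component $x'$;
\item[(ii)] the conditions of the first three forms hold with $L_1(v_i)$ in place of $z_i$;
\item[(iii)] for each condition $z_iz_j=z_l$, some element of $\hat T$ has $x_1=v_i$ and $x_j=v_l$.
\end{itemize}
Only (i) needs universal quantifiers, so this is a $\Sigma_2$-sentence.

Suppose it is true. By (i), $v_i=z_iv_1$ with $z_i\in\N$ and $z_1=1$. By (ii), the linear conditions hold. The element in (iii) equals $t\hat v$ for some $t\in\N$. Hence $t=z_i$ and $tz_j=z_l$, and the system is solved.

Conversely, let $z$ be a solution and $Z:=\max_jz_j$. Choose $\varepsilon\in(0,1/4)$ such that
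\begin{equation}\label{eq:sep}
\dist(a^ju,\Z)>2\varepsilon\quad\text{for all integers $1\leq u\leq Z^2$ and $1\leq j\leq k$.}
\end{equation}
As $1,a,\dots,a^k$ are linearly independent over $\Q$, Fact \ref{fact:kron} gives an integer $m\geq Z$ and $p_j\in\N$ with $|a^j(m-z_j)-p_j|<\varepsilon/Z$ for all $j$. Let $N:=Z\max\{Z,p_1,\dots,p_k\}$. By hypothesis there are positive $N$-steps $s,s'$, with vectors $v,v'$, whose quotient $\rho=s'/s$ is so close to $m$ that
\begin{equation}\label{eq:close}
|a^j(\rho-z_j)-p_j|<\varepsilon/Z\quad\text{for all }j.
\end{equation}
Scale their weights by $N$ and $Z$ respectively, so that $T=\{0,v,\dots,Nv\}$ and $T'=\{0,v',\dots,Zv'\}$. Put $B:=Z^2s$, $\delta:=\varepsilon s$, $v_j:=z_jv$ and $u_j:=p_jv$. By \eqref{eq:close}, $\hat T$ contains $0,\hat v,\dots,Z\hat v$.

We claim that it contains nothing else. Take an element with $x'=tv'$, $x_j=uv$ and $y_j=pv$. Then $0\leq t\leq Z$, $0\leq u\leq Z^2$ and $|a^j(t\rho-u)-p|\leq\varepsilon$. Comparing with $t$ times \eqref{eq:close}, we get
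\[
|a^j(tz_j-u)-(p-tp_j)|\leq2\varepsilon.
\]
By \eqref{eq:sep}, $u=tz_j$, and then $p=tp_j$. This proves the claim, and (i) follows. Condition (ii) is clear, and $z_i\hat v$ witnesses (iii).
\end{proof}

\subsection*{Products and sums of steps} For frames $L$ and $M$, let $L\otimes M$ be the frame of all forms $L_p\otimes M_q$, with $L_1\otimes M_1$ first.

\begin{lem}\label{lem:prod} For frames $L,M$ there is $C$ such that, for all $n\geq1$, the product of a $Cn$-step of $L$ and a $Cn$-step of $M$ is an $n$-step of $L\otimes M$.
\end{lem}
\begin{proof} Let the frames be defined on $\R^d$ and $\R^{d'}$, and put $C:=C_dC_{d'}$. Let $v,w$ and $v',w'$ witness the two steps. Take bases $(\be_i)$ and $(\be_j')$ for the two norms as in Fact \ref{fact:basis}. Expanding $v$ shows that some $\be_i$ has norm at most $C_d$. It lies in $\Z v$, so it equals $\pm v$. We may thus assume $\be_1=v$, and then $\|\be_i\|_w>Cn$ for $i>1$. The same applies to $(\be_j')$.

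Give $L_p\otimes M_q$ the weight $w_pw_q'$, so that $v\otimes v'$ has norm $1$. Let $x=\sum c_{ij}\be_i\otimes\be_j'$ be an integer vector of norm at most $n$. For each $q$, the vector $\sum_iM_q(\sum_jc_{ij}\be_j')\,\be_i$ has norm at most $nw_q'$. Hence $\|\sum_jc_{ij}\be_j'\|_{w'}\|\be_i\|_w\leq C_dn$ for each $i$. A second use of Fact \ref{fact:basis} gives
\[
|c_{ij}|\,\|\be_i\|_w\|\be_j'\|_{w'}\leq Cn.
\]
So $c_{ij}=0$ unless $i=j=1$.
\end{proof}

\begin{lem}\label{lem:sum} Let $L$ be a frame and $\ell$ an integer linear form in $k$ variables. There is a frame $L'$ with the following property. If $s_1,\dots,s_k$ are $n$-steps of $L$ with $|s_i-s_1|\leq|s_1|/(4n)$ for all $i$, then $\ell(s_1,\dots,s_k)$ is zero or an $n$-step of $L'$.
\end{lem}
\begin{proof} On $(\R^d)^k$, take first the form $\ell(L_1(x_1),\dots,L_1(x_k))$, then all $L_j(x_i)$, and then all $L_1(x_i-x_1)$. Give the first the weight $|\ell(s_1,\dots,s_k)|$, the forms $L_j(x_i)$ the weights witnessing $s_i$, and the remaining ones the weight $|s_1|/(4n)$. If $v_i$ is the vector witnessing $s_i$, then $(v_1,\dots,v_k)$ has norm $1$. An integer vector of norm at most $n$ has the form $(t_1v_1,\dots,t_kv_k)$ with integers $|t_i|\leq n$, and
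\[
|t_i-t_1|\,|s_1|\leq|t_is_i-t_1s_1|+|t_i|\,|s_i-s_1|\leq|s_1|/2.
\]
Thus all $t_i$ are equal.
\end{proof}

\subsection*{Thick sequences} For a finite set $A\subseteq\R$ with at least two points, let $\sigma(A)$ be its largest distance divided by its smallest. Note that $|A|\leq\sigma(A)+1$. A sequence $(A_i)$ of finite sets is \textbf{thick} if $|A_i|\to\infty$ and $\log\sigma(A_i)=O(\log|A_i|)$. Thickness survives passing to a subsequence, and passing to subsets of size at least $|A_i|^c$ for a fixed $c>0$. We call the result of such operations a \textbf{refinement}.

\begin{lem}\label{lem:refine} Let $(A_i)$ be thick.
\begin{itemize}
\item[(i)] If the diameters are bounded, then some refinement has $\diam A_i\to0$.
\item[(ii)] For each $z\in\R$, some refinement has $\diam A_i=o(\dist(z,A_i))$.
\end{itemize}
\end{lem}
\begin{proof} For (i), cut the convex hull of $A_i$ into $\lceil\log|A_i|\rceil$ equal parts and keep the one with most points. For (ii), let $\rho$ be the smallest distance in $A_i$, and discard the point at distance less than $\rho/2$ from $z$, if there is one. For the other points $x$, the numbers $\log|x-z|$ lie in an interval of length $\log(1+2\sigma(A_i))=O(\log|A_i|)$. Cut it into parts of length at most $1/\log|A_i|$, and also separate the two sides of $z$. Keep the largest of the resulting $O(\log^2|A_i|)$ classes.
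\end{proof}

\begin{lem}\label{lem:dense} Let $(A_i)$ be thick. There is an integer linear form $\ell$, in $k$ variables say, with the following property. For every integer $m\geq1$ and every $\varepsilon>0$, there are infinitely many $i$ for which some $x,y\in A_i^k$ satisfy $\ell(y)\neq0$ and $|\ell(x)/\ell(y)-m|<\varepsilon$.
\end{lem}
\begin{proof} Suppose not. Let $\ell$ be any nonzero integer linear form, and put $B_i:=\ell(A_i^k)$. The property fails for $\ell(X)-\ell(Y)$. So there are $m$ and $\varepsilon\in(0,1)$ such that for all large $i$,
\[
|(t_1-t_2)-m(t_3-t_4)|\geq\varepsilon|t_3-t_4|\quad\text{for all }t_1,\dots,t_4\in B_i.
\]
Hence $B_i':=\{t-mt':t,t'\in B_i\}$ satisfies $|B_i'|=|B_i|^2$ and $\sigma(B_i')\leq(m+1)\sigma(B_i)/\varepsilon$. Moreover, $B_i'$ is again the image of a power of $A_i$ under a fixed integer linear form. Starting from $B_i=A_i$ and repeating this $j$ times, we get $|A_i|^{2^j}=O_j(\sigma(A_i))$. For large $j$ this contradicts thickness.
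\end{proof}

\noindent Say that $(A_i)$ \textbf{consists of ratios} if there is a frame $L$ such that for every $n$ and all large $i$, each element of $A_i$ is a quotient of two $n$-steps of $L$.

\begin{prop}\label{prop:ratios} If some thick sequence consists of ratios, then the hypothesis of Proposition \ref{prop:mult} holds.
\end{prop}
\begin{proof} By Lemma \ref{lem:refine}, we may assume $\diam A_i=o(\dist(0,A_i))$. Take $\ell$ from Lemma \ref{lem:dense}. Given $m$ and $n$, choose a large $i$ and $x,y\in A_i^k$ with $|\ell(x)/\ell(y)-m|<1/n$. Write the $2k$ coordinates of $x$ and $y$ as quotients of steps, and let $D$ be the product of the $2k$ denominators. Each $Dx_j$ and each $Dy_j$ is a product of $2k$ steps. By Lemma \ref{lem:prod}, they are $n$-steps of $L^{\otimes2k}$ if $i$ is large enough, and their mutual quotients are as close to $1$ as we wish. By Lemma \ref{lem:sum}, $D\ell(x)$ and $D\ell(y)$ are $n$-steps of a frame that depends only on $L$ and $\ell$.
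\end{proof}

\subsection*{Steps from continued fractions} Fix an irrational $b\in K$ and use the notation of Fact \ref{fact:cf}. Let $E$ be the frame with $E_1(q,p)=qb-p$ and $E_2(q,p)=q$. For $x=c_0v_{k-1}+c_1v_k$ we have
\[
E_1(x)/\beta_{k-1}=c_0-\xi_kc_1=:y_1,\qquad E_2(x)/q_k=\eta_kc_0+c_1=:y_2,
\]
and therefore
\begin{equation}\label{eq:inv}
|c_0|\leq|y_1|+\xi_k|y_2|,\qquad|c_1|\leq|y_1|+|y_2|.
\end{equation}
Steps arise in two ways: from a large partial quotient, and from two points of the orbit that are close to each other.

\begin{lem}\label{lem:cusp} If $2n\xi_k<1$, then $\beta_k$ is an $n$-step of $(E_1,E_2)$, and $q_k$ is an $n$-step of $(E_2,E_1)$.
\end{lem}
\begin{proof} Use the vector $v_k$, with weight $|\beta_k|$ for $E_1$ and $q_k$ for $E_2$. An integer vector of norm at most $n$ has $|y_1|\leq n\xi_k$ and $|y_2|\leq n$. So $c_0=0$ by \eqref{eq:inv}.
\end{proof}

\begin{lem}\label{lem:return} Let $\xi_k\neq\xi_l$. Suppose that $|P(\xi_k)|>17n|\xi_k-\xi_l|$ for every nonzero integer polynomial $P$ of degree at most $2$ with coefficients in $[-16n,16n]$. Then
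\[
s_{kl}:=\beta_{k-1}\beta_{l-1}(\xi_k-\xi_l)
\]
is an $n$-step of $E\otimes E$.
\end{lem}
\begin{proof} Let $v:=v_{k-1}\otimes v_l-v_k\otimes v_{l-1}$. Then $(E_1\otimes E_1)(v)=s_{kl}$. Put $w:=(|\beta_{k-1}|,q_k)$ and $w':=(|\beta_{l-1}|,q_l)$. Give $E_1\otimes E_1$ the weight $|s_{kl}|$, which is at most $w_1w_1'$, and give each other form $E_p\otimes E_q$ the weight $2w_pw_q'$. Then $v$ has norm $1$.

Let $x=\sum_{i,j\in\{0,1\}}c_{ij}\,v_{k-1+i}\otimes v_{l-1+j}$ be an integer vector of norm at most $n$. Applying \eqref{eq:inv} in both factors gives $|c_{ij}|\leq8n$. Let
\[
F(X,Y):=c_{00}-c_{10}X-c_{01}Y+c_{11}XY.
\]
The bound on $(E_1\otimes E_1)(x)$ says that $|F(\xi_k,\xi_l)|\leq n|\xi_k-\xi_l|$. As $|\partial F/\partial Y|\leq16n$ on $[0,1]^2$, we get $|F(\xi_k,\xi_k)|\leq17n|\xi_k-\xi_l|$. By hypothesis, $F(X,X)$ is the zero polynomial. Thus $c_{00}=c_{11}=0$ and $c_{10}=-c_{01}$, so $x\in\Z v$.
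\end{proof}

\begin{prop}\label{prop:orbit} If the orbit of $b$ is thick, then some thick sequence consists of ratios.
\end{prop}
\begin{proof} Let $(A_i)$ be a thick sequence of subsets of the orbit. By Lemma \ref{lem:refine} and compactness, we may assume that $A_i$ tends to a point $\xi\in[0,1]$ from one side, and that
\begin{equation}\label{eq:narrow}
\diam A_i=o(\dist(\xi,A_i)).
\end{equation}
Suppose $\xi$ is a nonzero rational. For one of the expansions $\xi=[0;c_1,\dots,c_j]$, the points near $\xi$ on that side have the form $[0;c_1,\dots,c_j+t]$ with $t>0$ small. The map sending such a point to $t$ is bi-Lipschitz, and it sends points of the orbit to points of the orbit. So we may assume that $\xi$ is irrational or zero.

We aim for the following condition:
\begin{equation}\label{eq:good}
\diam A_i=o\big(\min\nolimits_{A_i}|P|\big)\quad\text{for each nonzero $P\in\Z[X]$ of degree at most $2$.}
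\end{equation}
If $\xi$ is irrational, then $P$ has at most a simple zero at $\xi$, and \eqref{eq:good} follows from \eqref{eq:narrow}.

Let $\xi=0$. By \eqref{eq:narrow}, $\max A_i/\min A_i\to1$, so the sets $B_i:=\{1/x:x\in A_i\}$ form a thick sequence. Suppose first that for infinitely many $i$, an interval of length $1$ contains at least $|B_i|^{1/2}$ points of $B_i$. Then we can refine so that $\diam B_i\to0$. This gives $\diam A_i=o((\min A_i)^2)$. Since $P$ has at most a double zero at $0$, \eqref{eq:good} holds.

Otherwise, we can refine so that all distances in $B_i$ are at least $2$. Adding $\eta_k$ to each $1/\xi_k\in B_i$ then changes $\sigma(B_i)$ by a factor of at most $3$. By Fact \ref{fact:cf}, the numbers $1/(q_k|\beta_k|)$ with $\xi_k\in A_i$ form a thick sequence. Multiply the $i$-th set by $q_l|\beta_l|$ for one $\xi_l\in A_i$. By Lemmas \ref{lem:cusp} and \ref{lem:prod}, the resulting thick sequence consists of ratios, and we are done in this case.

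It remains to use \eqref{eq:good}. By Lemma \ref{lem:return}, for every $n$ and all large $i$, the numbers $s_{kl}$ with distinct $\xi_k,\xi_l\in A_i$ are $n$-steps. Fix three distinct points $\xi_k,\xi_l,\xi_m\in A_i$. As $\xi_j$ runs through the other points of $A_i$, collect the cross-ratios
\[
\frac{s_{jk}s_{lm}}{s_{jl}s_{km}}=\frac{(\xi_j-\xi_k)(\xi_l-\xi_m)}{(\xi_j-\xi_l)(\xi_k-\xi_m)}
\]
in a set $A_i'$. By Lemma \ref{lem:prod}, $(A_i')$ consists of ratios. The right side is a nonconstant affine function of $1/(\xi_j-\xi_l)$. Hence $|A_i'|=|A_i|-3$ and $\sigma(A_i')\leq\sigma(A_i)^3$, so $(A_i')$ is thick.
\end{proof}

\subsection*{Proof of Theorem D} We first measure the set of numbers whose orbit is not thick.

\begin{lem}\label{lem:dim} The set of irrationals whose orbit is not thick has Hausdorff dimension at most $1/2$. Its badly approximable elements form a set of Hausdorff dimension $0$.
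\end{lem}
\begin{proof} Fix $s>1/2$ and $0<\varepsilon<2s-1$. Let $b\in(0,1)$ have an orbit that is not thick. For all large $Q\in\N$, every $1/(2Q^2)$-separated subset of the orbit has at most $Q^\varepsilon$ points. Let $U$ be the set of words $u$ with $q(u)\leq Q$ that occur in $b_1b_2\cdots$, including the empty word. Each $I(u)$ with $u\in U$ meets the orbit. By Fact \ref{fact:cyl}, $U$ contains $O(Q^\varepsilon)$ words of each length, and only $O(\log Q)$ lengths occur.

Let $V$ be the set of words $um$ with $u\in U$, $m\in\N_{>0}$ and $q(um)>Q$. Cutting whenever the denominator first exceeds $Q$, we split $b_1b_2\cdots$ into words from $V$. For large $Q$,
\[
\theta:=\sum_{u\in V}q(u)^{-2s}\leq|U|\sum_{m\geq1}\max\{Q,m\}^{-2s}=O(Q^{1-2s+\varepsilon}\log Q)<1.
\]
The numbers whose expansion splits into words from $V$ are covered, for each $j$, by the intervals $I(u_1\cdots u_j)$ with $u_1,\dots,u_j\in V$. The $s$-th powers of their lengths add up to at most $\theta^j$. So these numbers form a null set for $s$-dimensional Hausdorff measure. There are only countably many pairs $(Q,U)$, and the first claim follows.

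If all partial quotients are at most $M$, we need only $m\leq M$. Then $\theta=O(MQ^{\varepsilon-2s}\log Q)$, and the argument works for any $s>0$ and $0<\varepsilon<2s$.
\end{proof}

\begin{proof}[Proof of Theorem D] The $\Sigma_2$-theory is $\Sigma^0_1(a)$ by Theorem C. It is $\Sigma^0_1(a)$-hard by Propositions \ref{prop:orbit}, \ref{prop:ratios} and \ref{prop:mult}. The dimension bounds follow from Lemma \ref{lem:dim} with $b=a$, since there are only countably many algebraic numbers.

The number $e$ is transcendental, and $e=[2;1,2,1,1,4,1,1,6,\dots]$. So its orbit has a point in $(\frac1{2j+1},\frac1{2j})$ for every $j\geq1$. Those with $j\leq i$ form a set $A_i$ with $|A_i|=i$ and $\sigma(A_i)\leq4i^2$. Hence the orbit is thick.
\end{proof}

\section{Conclusion}

The dichotomy of \cite{H} is already present for $\exists\forall\exists$-sentences, and from that level on the quantifier hierarchy of a non-quadratic $\Cal S_a$ coincides with the analytical hierarchy relative to $a$. We end with three remarks.

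\subsection*{1} One would like the conclusion of Theorem D for every transcendental $a$. We have neither a proof nor a counterexample. By Theorem D, a counterexample would generate a field in which every irrational element has an orbit of Assouad dimension $0$. We do not know whether such a field exists, nor whether $\Q(\pi)$ is one.

\subsection*{2} The hardness in Theorem D also holds for $\exists\forall$ $a$-Presburger sentences. The only real variables in the proof of Proposition \ref{prop:mult} are $w,w',B,\delta$. Increasing them slightly does not change the finite sets $T$, $T'$ and $\hat T$, so they can be taken from $\Z+a\Z$.

\subsection*{3} The proof of Corollary \ref{cor:int} uses only the linear independence of $1,a,a^2$. Hence $\exists\forall\exists$-sentences with integer variables and coefficients in $\Z+\alpha\Z+\beta\Z$ are undecidable whenever $1,\alpha,\beta$ are linearly independent over $\Q$.

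\end{document}
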